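\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title[Tate Milnor fibers of arrangements]{Tate Milnor fibers of hyperplane arrangements have trivial monodromy exactly up to dimension five}
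\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dimca proved that a two-dimensional arrangement Milnor fiber is cohomologically Tate only if its monodromy is trivial. He gave a counterexample in dimension seven and left the intermediate dimensions open. We show that the implication holds in dimension $n$ if and only if $n\le 5$.

In every dimension, the Tate property is shown to be detected by the top cohomology group, and also by the Hodge--Deligne polynomial. If the Milnor fiber of a rational arrangement has polynomial count, then it is cohomologically Tate and its monodromy has order at most two. Order two occurs precisely in the dimensions $n\ge 6$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec1}

Let $\A$ be an essential central arrangement of $d$ hyperplanes in $\C^{n+1}$, $n\ge1$, with reduced defining polynomial $Q$. We call $n+1$ its rank. Denote by $M=M(\A)\subset\PP^n$ the projective complement, by $F$ the Milnor fiber $Q=1$, and by $h:F\to F$ the multiplication by $\exp(2\pi i/d)$. Write $\A=\A_1\times\dots\times\A_k$ with irreducible factors, and set $d_j=|\A_j|$ and $d_0=\gcd(d_1,\dots,d_k)$. By \cite[Theorem 1.4]{D}, the monodromy operator $h^*$ on $H^*(F,\C)$ has order $d_0$.

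A variety $U$ is {\it cohomologically Tate} if $h^{u,v}(H^i(U))=0$ for all $i$ and all $u\ne v$. Its Hodge--Deligne polynomial is
$$HD_U(x,y)=\sum_{i,u,v}(-1)^ih^{u,v}(H^i_c(U))\,x^uy^v.$$
If $h^*$ is trivial, then $H^*(F)=H^*(M)$, so $F$ is cohomologically Tate. Dimca \cite[Theorem 1.1]{D} proved the converse for $n=2$, assuming only that $H^2(F)$ is Tate. He disproved it for $n=7$ and asked what happens for $2<n<7$. The case $n=3$, for which the spectrum was computed by Yoon \cite{Y}, is treated in Bailet's thesis \cite{Ba}. Our first result decides the question for every $n$.

\begin{thm}\label{T1}
Consider the following conditions on an essential central arrangement $\A$ in $\C^{n+1}$.

\noindent(i) $h^{u,v}(H^n(F))=0$ for $u\neq v$.

\noindent(ii) $F$ is cohomologically Tate.

\noindent(iii) $HD_F$ is a polynomial in $xy$.

\noindent(iv) $h^*$ is trivial, that is, $d_0=1$.

\smallskip
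\noindent Then the following hold.

\noindent(a) For every $n$, the conditions (i), (ii), (iii) are equivalent. They follow from (iv), and they fail if $\A$ is irreducible.

\noindent(b) For $n\le5$, all four conditions are equivalent.

\noindent(c) For every $n\ge6$, some arrangement defined over $\Q$ satisfies (i), (ii), (iii) but not (iv).
\end{thm}

Suppose now that each hyperplane is defined over $\Q$, and take $Q$ with integer coefficients. As in \cite{D}, $F$ has {\it polynomial count} if there is $P\in\Z[t]$ with $|F(\F_q)|=P(q)$ for all powers $q$ of almost all primes. Trivial monodromy implies polynomial count \cite[Corollary 1.7]{D}. We obtain the following converse.

\begin{thm}\label{T2}
Let $\A$ be defined over $\Q$.

\noindent(a) If $F$ has polynomial count, then $F$ is cohomologically Tate and $(h^*)^2$ is the identity.

\noindent(b) For $n\le 5$, $F$ has polynomial count if and only if $h^*$ is trivial.

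\noindent(c) For every $n\ge6$, one can choose $\A$ and $Q$ such that $h^*$ has order $2$ and $F$ has polynomial count. For these choices and a nonzero integer $c$, the variety $cQ=1$ has polynomial count if and only if $c$ is a square.
\end{thm}

The example for $n=6$ consists of ten hyperplanes in $\C^7$:
$$Q=x_1(x_1+s)\,x_2(x_2+s)\cdot y_1(y_1+t)\,y_2(y_2+t)\,y_3(y_3+t).$$

By Katz' theorem \cite[Theorem 2.1.8]{HR}, polynomial count implies $HD_F\in\Z[xy]$. To deduce the Tate property, one has to exclude cancellations between different cohomology groups. For smooth affine surfaces this is done in \cite[Corollary 1.8]{D}. The linear factors of $Q$ embed $F$ as a closed subvariety of $(\C^*)^d$, so the next result does it for all our Milnor fibers.

\begin{thm}\label{T3}
Let $U$ be a smooth closed subvariety of pure dimension $n$ of a complex algebraic torus. The following conditions are equivalent.

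\noindent(i) $h^{u,v}(H^n(U))=0$ for $u\ne v$.

\noindent(ii) $U$ is cohomologically Tate.

\noindent(iii) $HD_U$ is a polynomial in $xy$.
\end{thm}

Dimca's theorem also contains a spectral condition, whose range of validity turns out to be different. For $\al\in\Q$, let $H^i(F)_\al$ be the subspace of $H^i(F,\C)$ on which the pull-back $h^*$ is multiplication by $\exp(2\pi i\al)$. For $\al\notin\Z$ the spectral numbers are
$$m_\al=\sum_i(-1)^{n-i}\dim\Gr_F^{\lfloor n+1-\al\rfloor}H^i(F)_\al .$$
These are the numbers of \cite{BS}, where one uses the eigenvalue $\exp(-2\pi i\al)$ of the local system monodromy $(h^*)^{-1}$.

\begin{prop}\label{P4}
For every $n$, the operator $h^*$ is trivial if and only if $m_\al=0$ for all $\al\notin\Z$. The vanishing of $m_\al$ for $\al\in(0,1)$ characterizes trivial monodromy among the essential arrangements in $\C^{n+1}$ if and only if $n\le3$.
\end{prop}

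We do not classify the Tate Milnor fibers for $n\ge6$. In particular, we do not know whether the Tate property alone forces $(h^*)^2$ to be trivial. Remark \ref{rkU} shows that no local configuration can be excluded in such a classification.

\section{Proof of Theorem \ref{T3}}\label{sec2}

The Euler characteristic of a perverse sheaf on a torus is nonnegative, see Gabber and Loeser \cite{GL} and Franecki and Kapranov \cite{FK}. We need a weighted form of this fact. The induction on the dimension of the torus used below is modeled on \cite{GL}.

We treat two settings at once. In each of them $\T=\mathbb G_m^N$, and $K$ is an object of an abelian category in which every object has finite length.

\smallskip
\noindent(H) The base field is $\C$ and $K$ is a mixed Hodge module on $\T$, see \cite{Sa}. For a mixed Hodge structure $V$ we set
$$w(V)=\sum_{u\ne v}2^{-u}h^{u,v}(V).$$

\noindent(E) The base field is $\F_p$ and $K$ is a perverse $\overline\Q_\ell$-sheaf on $\T$. Cohomology is taken over $\overline\F_p$ and carries the geometric Frobenius. We fix $\lambda\in\overline\Q_\ell^{\,*}$, and for a Frobenius module $V$ we set
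$$w(V)=\sum_{s\in\Z}2^{-s}\cdot(\text{multiplicity of the eigenvalue }\lambda p^s\text{ in }V).$$

In both settings $w$ is nonnegative and additive in short exact sequences, and $w(V(-1))=w(V)/2$. Write $H^i_c(K)=H^i_c(\T,K)$ and
$$\chi_w(K)=\sum_i(-1)^iw(H^i_c(K)).$$
By Artin vanishing, $H^i_c(K)=0$ for $i<0$.

\begin{prop}\label{pos}
For every $K$ the following hold.

\noindent(1) $\chi_w(K)\ge0$.

\noindent(2) If $\chi_w(K)=0$, then $w(H^i_c(K))=0$ for all $i$.

\noindent(3) If $\chi_w(K)>0$, then $w(H^0_c(K))>0$.
\end{prop}

\begin{proof}
We use induction on $N$, the case $N=0$ being clear. Let $\pi:\T\to\mathbb G_m^{N-1}$ be a coordinate projection.

Assume first that $K$ is simple. Since $\pi$ is affine with fibers of dimension one, $\pi_!K$ has perverse cohomology only in degrees $0$ and $1$, see \cite[4.1.2, 4.2.4]{BBD}. Set $P={}^pH^1(\pi_!K)$. If $P=0$, the induction hypothesis applies to $\pi_!K$, which has the same compactly supported cohomology as $K$.

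If $P\neq0$, the truncation $\pi_!K\to P[-1]$ is adjoint to a nonzero morphism
$$\phi:K\to\pi^!P[-1]=\pi^*K'[1],\qquad K'=P(1).$$
This morphism is injective because $K$ is simple. The map $\pi$ is smooth with connected fibers. Hence $\pi^*[1]$ is fully faithful on perverse sheaves, and its essential image is closed under subobjects \cite[4.2.5, 4.2.6]{BBD}. So the perverse sheaf underlying $K$ is a shifted pull-back, and for such a sheaf the adjunction morphism is an isomorphism. The forgetful functor is faithful and exact, so $\phi$ is an isomorphism. The K\"unneth formula gives
$$H^i_c(K)\cong H^i_c(K')\oplus H^{i-1}_c(K')(-1).$$
Thus $\chi_w(K)=\chi_w(K')/2$, and (1), (2), (3) pass from $K'$ to $K$.

In general, take a composition series $0=K_0\subset\dots\subset K_m=K$. Claim (1) follows by additivity. If $\chi_w(K)=0$, then $\chi_w$ vanishes on every simple constituent, and (2) follows from the long exact sequences. If $\chi_w(K)>0$, let $j$ be minimal with $\chi_w(K_j/K_{j-1})>0$. By (2), $w$ vanishes on all the cohomology of $K_{j-1}$. Therefore
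$$w(H^0_c(K_j))=w(H^0_c(K_j/K_{j-1}))>0.$$
Finally $H^0_c(K_j)$ injects into $H^0_c(K)$, since $H_c^{-1}(K/K_j)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
In setting (H), take for $K$ the direct image of $\Q_U[n]$ in the torus. Then $H^i_c(K)=H^{n+i}_c(U)$. By Poincar\'e duality, (i) says that $w(H^0_c(K))=0$, and (ii) says that all the $w(H^i_c(K))$ vanish. So (ii) implies (i) and (iii). Condition (iii) gives $\chi_w(K)=0$ directly, and (i) gives it by Proposition \ref{pos} (1) and (3). In both cases (ii) follows from Proposition \ref{pos} (2).
\end{proof}

\begin{cor}\label{frob}
Let $U$ be a smooth closed subvariety of pure dimension $n$ of $\mathbb G_m^N$ over $\F_p$. Assume that $|U(\F_{p^s})|=P(p^s)$ for some $P\in\Z[t]$ and all $s\ge1$. Then every Frobenius eigenvalue on every $H^i_c(U_{\overline\F_p},\overline\Q_\ell)$ is an integral power of $p$.
\end{cor}

\begin{proof}
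The functions $s\mapsto\lambda^s$ are linearly independent. By the trace formula, the alternating sum of the multiplicities of any $\lambda\notin p^\Z$ is therefore zero. For such a $\lambda$ we get $\chi_w(\overline\Q_{\ell,U}[n])=0$ in setting (E), and Proposition \ref{pos} (2) applies.
\end{proof}

\section{The Hodge types of the eigenspaces}\label{sec3}

Let $b_i$ be the Betti numbers of $M$, and let $\be=\be(\A)=(-1)^n\chi(M)$ be Crapo's invariant. It is nonnegative, and it is positive exactly when $\A$ is irreducible \cite{Cr}. In rank one it equals $1$. For $\al\in\frac1d\Z$ the space $H^*(F)_\al$ is the cohomology of a rank one local system on $M$, so
\begin{equation}\label{euler}
\sum_i(-1)^{n-i}\dim H^i(F)_\al=\be .
\end{equation}

By an {\it edge} we mean an intersection $X$ of hyperplanes of $\A$ with $X\ne0$ and $X\neq\C^{n+1}$. Let $d_X$ be the number of hyperplanes containing $X$. They form an essential arrangement $\A_X$ in $\C^{n+1}/X$. The other hyperplanes cut out an arrangement $\A^X$ in $X$. Set
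$$e_X=\be(\A_X)\,\be(\A^X)\ge0 .$$

Let $Y\to\PP^n$ be obtained by blowing up all the projectivized edges in order of increasing dimension \cite{DCP}. The boundary $D=Y\setminus M$ has simple normal crossings, with one component $D_X$ for each edge. A set of components has nonempty intersection exactly when the edges form a chain. The open stratum of $D_X$ is $M(\A_X)\times M(\A^X)$. If $E$ denotes the pull-back of the hyperplane class, then $dE=\sum_Xd_XD_X$.

We use the standard description of the Hodge filtration of a cyclic cover, see \cite{EV} and \cite[Section 1]{BS}. For $\al\in\frac1d\Z$ one has
\begin{equation}\label{hodge}
\begin{gathered}
\Gr_F^uH^i(F)_\al=H^{i-u}(Y,\Omega_Y^u(\log D)\otimes\LL_\al),\\
c_1(\LL_\al)=-\sum_X\{-\al d_X\}D_X .
\end{gathered}
\end{equation}
Here $\LL_\al$ is a line bundle, and $\{\,\cdot\,\}\in[0,1)$ is the fractional part. Define
$$\tau(\al)=\sum_{i,u,v}(-1)^{n-i}(u-v)\,h^{u,v}(H^i(F)_\al).$$
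The first formula below is a Hodge-theoretic counterpart of the determinant formulas of Varchenko \cite{V} and Loeser \cite{Lo}, in which the $e_X$ occur as exponents.

\begin{prop}\label{mean}
For $\al\in\frac1d\Z$ one has
\begin{equation}\label{tau}
\tau(\al)=\sum_Xe_X\big(\{\al d_X\}-\{-\al d_X\}\big).
\end{equation}
Moreover,
\begin{equation}\label{sume}
\sum_Xe_X=\sum_{u=0}^n(-1)^{n-u}(2u-n)\,b_u .
\end{equation}
\end{prop}

\begin{proof}
For a line bundle $\LL$ on $Y$ put
$$\sigma(\LL)=\sum_u(-1)^{n-u}\,u\,\chi(\Omega^u_Y(\log D)\otimes\LL).$$
Let $x_1,\dots,x_n$ be the Chern roots of $\Omega^1_Y(\log D)$, and let $c_{n-1}$ be its Chern class of degree $n-1$. By Hirzebruch--Riemann--Roch, $\sigma(\LL)$ is the derivative at $y=1$ of
$$\int_Y\prod_{i=1}^n(ye^{x_i}-1)\cdot e^{c_1(\LL)}\,\mathrm{td}(Y).$$
The derivative of the product at $y=1$ is $c_{n-1}$ plus a class of degree $n$. Hence
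$$\sigma(\LL)=\sigma(\OO_Y)+c_{n-1}\cdot c_1(\LL).$$
The restriction of $\Omega^1_Y(\log D)$ to $D_X$ is an extension of $\OO_{D_X}$ by the logarithmic cotangent bundle of $D_X$. The logarithmic Gauss--Bonnet formula then gives
$$c_{n-1}\cdot D_X=(-1)^{n-1}\chi\big(M(\A_X)\times M(\A^X)\big)=e_X.$$
Complex conjugation yields $h^{u,v}(H^i(F)_\al)=h^{v,u}(H^i(F)_{-\al})$. So \eqref{hodge} gives $\tau(\al)=\sigma(\LL_\al)-\sigma(\LL_{-\al})$, which is \eqref{tau}.

Since $H^u(M)$ has type $(u,u)$, we have $\chi(\Omega_Y^u(\log D))=b_u$. By Serre duality, $\chi(\Omega_Y^u(\log D)(-D))=(-1)^nb_{n-u}$. Now \eqref{sume} is the equality $\sum_Xe_X=\sigma(\OO_Y)-\sigma(\OO_Y(-D))$.
\end{proof}

\begin{lem}\label{irred}
The space $H^*(F)_{1/d}$ is concentrated in degree $n$. It has dimension $\be$ and Hodge type $(0,n)$.
\end{lem}

\begin{proof}
As $0<d_X<d$, the corresponding local system has nontrivial monodromy around each $D_X$. Its cohomology thus agrees with its compactly supported cohomology. Since $F$ is smooth and affine, it is concentrated in degree $n$ and pure of weight $n$. Its dimension is $\be$ by \eqref{euler}. We have $c_1(\LL_{1/d})=E-D$, so by \eqref{hodge} it remains to show that $\chi(\OO_Y(E-D))=\chi(M)$.

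Resolve $\OO_Y(-D)$ by the structure sheaves of the closed strata. The stratum of a chain with smallest member $X$ is a product of smooth projective rational varieties. One of the factors is a blow-up of $\PP(X)$, from which $E$ is pulled back. Hence $\OO(E)$ has Euler characteristic $\dim X$ on this stratum. Hall's formula for the M\"obius function $\mu$ of the intersection lattice $L(\A)$ gives
$$\chi(\OO_Y(E-D))=\sum_{X\in L(\A)}\mu(X)\dim X .$$
This is the derivative at $t=1$ of the characteristic polynomial
$$\sum_{X\in L(\A)}\mu(X)t^{\dim X}=(t-1)\sum_i(-1)^ib_it^{n-i},$$
see \cite{OT}. So it equals $\chi(M)$.
\end{proof}

In particular $F$ is not cohomologically Tate when $\A$ is irreducible. Together with Theorem \ref{T3}, this proves Theorem \ref{T1} (a).

\section{Proof of Theorem \ref{T1} (b) and of Proposition \ref{P4}}\label{sec4}

We first study the irreducible arrangements of rank at most four. In rank two we have $d\ge3$, and \eqref{hodge} gives the classical values
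\begin{equation}\label{rank2}
h^{1,0}(H^1(F)_{j/d})=j-1,\qquad h^{0,1}(H^1(F)_{j/d})=d-j-1
\end{equation}
for $0<j<d$.

In higher rank, let $W$ be the number of edges of codimension two, and let $B=\sum(d_X-1)$, the sum being over these edges. Thus $b_1=d-1$ and $b_2=B-d+1$. For $H\in\A$ put $k_H=|\A^H|$, so that $\sum_Hk_H=B+W$. An arrangement of rank three is viewed as a line arrangement in $\PP^2$. It is reducible exactly when $d-1$ of its lines are concurrent. The following facts are classical.

\begin{lem}\label{lines}
Let $\A$ be irreducible of rank three. Then $k_H\ge3$ for all lines $H$ but at most one, $\be\ge d-4$, and $W>d$.
\end{lem}

\begin{proof}
Suppose that $k_H=2$ for some $H$. The other lines form two pencils, of $a$ and $b$ lines, where $a+b=d-1$. Irreducibility gives $a,b\ge2$. So each of these lines carries at least three intersection points, and
$$\be=(a-1)(b-1)\ge a+b-3=d-4.$$
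If instead $k_H\ge3$ for all $H$, we prove $\be\ge d-4$ by induction, the case $d=4$ being trivial. An irreducible arrangement contains four lines in general position. Deleting a line $H$ other than these leaves an irreducible arrangement, and $\be(\A)=\be(\A\setminus\{H\})+k_H-2$.

By the de Bruijn--Erd\H os theorem \cite{BE}, $W\ge d$, with equality only when $d-1$ lines are concurrent or the configuration is a finite projective plane. The latter is impossible over $\C$, where joins and meets generate an infinite set from any projective frame.
\end{proof}

\begin{lem}\label{rank3}
Let $\A$ be irreducible of rank three.

\noindent(1) If $N\ge3$ divides $d$, then $\tau(1/N)<0$.

\noindent(2) If $d\ge6$ is even, then $H^2(F)_{1/2}$ has a Hodge type $(u,v)$ with $u\neq v$.
\end{lem}

\begin{proof}
(1) The coefficient of $e_X$ in \eqref{tau} is at most $1-2/N$, and it equals $-(1-2/N)$ when $X$ is a hyperplane. We have $e_H=k_H-2$ for a line $H$, and $e_P=d_P-2$ for a point $P$. Since $\sum_Hk_H=\sum_Pd_P$, we get
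$$\tau(1/N)\le(1-2/N)(2d-2W)<0.$$

(2) By \cite[Theorem 3]{BS},
\begin{equation}\label{bs}
m_{1/2}=\dim\Gr_F^2H^2(F)_{1/2}=\binom{d/2-1}{2}-\sum_{d_P\ge3}\binom{\lceil d_P/2\rceil-1}{2}.
\end{equation}
By \cite[Theorem 1.3]{DL}, the type $(2,2)$ does not occur in $H^2(F)_{1/2}$. It is thus enough to prove $m_{1/2}>0$. This is clear if all the intersection points are double. Otherwise the number $t_2$ of double points is smaller than $B$.

For $m\ge3$ we have $8\binom{\lceil m/2\rceil-1}{2}\le(m-1)(m-3)$. The identity $\sum_Pd_P(d_P-1)=d(d-1)$ gives
$$\sum_{d_P\ge3}(d_P-1)(d_P-3)=d(d-1)-3B+t_2 .$$
By Lemma \ref{lines}, $B=\be+2d-3\ge3d-7$. Therefore
\begin{align*}
8m_{1/2}&\ge(d-2)(d-4)-d(d-1)+3B-t_2\\
&>2B-5d+8\ \ge\ d-6\ \ge\ 0.\qedhere
\end{align*}
\end{proof}

\begin{lem}\label{rank4}
Let $\A$ be irreducible of rank four, with $d$ divisible by $3$. Then $\tau(1/3)<\be$.
\end{lem}

\begin{proof}
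Put
$$s=\sum_{H\in\A}e_H=\sum_{H\in\A}\be(\A^H),\qquad t=b_2-2b_1+3=B-3d+6.$$
Formula \eqref{sume} reads $\sum_Xe_X=3b_3-b_2-b_1+3=3\be+2t$. In \eqref{tau}, the hyperplanes have coefficient $-1/3$ and the other edges have coefficient at most $1/3$. Hence
$$\tau(1/3)\le\tfrac13\Big(\sum_Xe_X-2s\Big)=\be+\tfrac23(t-s).$$
It suffices to prove $s>t$. Note that $d\ge6$.

\smallskip
{\it Case 1: every $\A^H$ is irreducible.} If $d=6$, then $s\ge6$, while $B\le15$ gives $t\le3$. Let $d\ge9$. By Lemma \ref{lines}, $s\ge\sum_H(k_H-4)=B+W-4d$. A theorem of Dowling and Wilson \cite{DW} says that a geometric lattice of rank $r$ with $d$ atoms has at least $(r-2)(d-r)+\binom r2$ elements of rank two. So $W\ge2d-2$, and
$$s-t\ge W-d-6\ge d-8>0 .$$

{\it Case 2: some $\A^{H_0}$ is reducible.} Let $\ell_0$ define $H_0$. Modulo $\ell_0$, the equations of the hyperplanes lie in the union of two complementary subspaces, of dimensions one and two. Thus $\A=\A'\cup\A''$, where $\A'$ has rank two, $\A''$ has rank three and $\A'\cap\A''=\{H_0\}$. Regard $\A'$ and $\A''$ as essential arrangements. In the chart $\ell_0=1$ we find
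$$M(\A)=M(\A')\times M(\A'').$$
Put $a=|\A'|$, $b=|\A''|$ and $\be''=\be(\A'')$. Then $(a-2)\be''=\be>0$, so $a\ge3$ and $\A''$ is irreducible. The K\"unneth formula gives $b_1=a+b-2$ and $b_2=(a-1)(b-1)+\be''+b-2$. Hence
$$t=\be''+(a-2)(b-3).$$
Each $H\in\A'\setminus\{H_0\}$ has $e_H=\be''$. Each $H\in\A''\setminus\{H_0\}$ has $e_H=(a-2)(|(\A'')^H|-2)$. By Lemma \ref{lines}, the latter number is at least $a-2$, with at most one exception. Therefore
$$s\ge(a-1)\be''+(a-2)(b-2)>t.\qedhere$$
\end{proof}

Let $F_j$ be the Milnor fiber of the factor $\A_j$. Dimca's Thom--Sebastiani theorem \cite[Theorem 1.4]{D} states that $H^*(F)_\al=0$ unless $\al\in\frac1{d_0}\Z$. For $\al\in\frac1{d_0}\Z$ it gives an isomorphism
\begin{equation}\label{TS}
H^*(F)_\al\cong H^*((\C^*)^{k-1})\otimes H^*(F_1)_\al\otimes\dots\otimes H^*(F_k)_\al
\end{equation}
compatible with the mixed Hodge structures. By \eqref{euler}, no factor on the right vanishes.

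\begin{proof}[Proof of Theorem \ref{T1} (b)]
Suppose that $n\le5$, that $F$ is cohomologically Tate and that $d_0>1$. No factor has rank one, since this would force $d_0=1$. By part (a) there are at least two factors. Their ranks add up to at most $6$.

Let $\al\in\frac1{d_0}\Z$. By \eqref{TS}, the difference $u-v$ takes a single value $c_j(\al)$ on the Hodge types of $H^*(F_j)_\al$, and
\begin{equation}\label{zero}
c_1(\al)+\dots+c_k(\al)=0 .
\end{equation}
By \eqref{euler}, the invariant $\tau(\al)$ of $\A_j$ equals $c_j(\al)\be(\A_j)$.

Assume that $d_0$ is even. Complex conjugation gives $c_j(1/2)=0$ for all $j$. By \eqref{rank2}, no factor has rank two. So there are two factors, both of rank three, and Lemma \ref{rank3} (2) gives $d_1=d_2=4$. Then $d_0=4$, and $c_1(1/4)=c_2(1/4)=-2$ by Lemma \ref{irred}. This contradicts \eqref{zero}.

Assume that $d_0$ is odd. A factor of rank three has $c_j(1/d_0)<0$ by Lemma \ref{rank3} (1). For a factor of rank two, \eqref{rank2} shows that the type $(0,1)$ occurs at $\al=1/d_0$. Hence $c_j(1/d_0)=-1$ and the type $(1,0)$ is absent, which means $d_j=d_0$. If $d_0\ge5$, both types would occur at $\al=2/d_0$. So a factor of rank two forces $d_0=3$.

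By \eqref{zero}, some factor, say $\A_1$, must have rank four. The only other factor has rank two. Thus $d_0=3$ and $c_1(1/3)=1$, which contradicts Lemma \ref{rank4}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P4}]
If $h^*$ is trivial, then $m_\al=0$ for $\al\notin\Z$. Assume $d_0>1$, and consider
$$R_\A(y)=\sum_{i,u}(-1)^{n-i}\dim\Gr_F^uH^i(F)_{1/d_0}\,y^u .$$
Its coefficients are spectral numbers $m_\al$ with $\al\notin\Z$. By \eqref{TS}, $R_\A$ is the product of $(y-1)^{k-1}$ and of the analogous polynomials of the spaces $H^*(F_j)_{1/d_0}$. The latter take the values $\be(\A_j)\neq0$ at $y=1$. So $R_\A\ne0$, which proves the first claim.

For $\al\in(0,1)$ we have $m_\al=\dim\Gr_F^nH^n(F)_\al$. If moreover $\al\in\frac1{d_0}\Z$, then \eqref{TS} gives $m_\al(\A)=\prod_jm_\al(\A_j)$. When $n\le3$ and $d_0>1$, either $\A$ is irreducible or it has two factors of rank two. In both cases $m_{1-1/d_0}>0$: use the complex conjugate of Lemma \ref{irred} in the first case, and \eqref{rank2} in the second.

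For $n\ge4$, let $\A_1$ consist of four generic planes in $\C^3$. Let $\A_2$ consist of $d_2$ generic hyperplanes in $\C^{n-2}$, with $d_2>n-2$ and $d_2\equiv2\bmod4$. The product has $d_0=2$, and $m_{1/2}(\A_1)=0$ by \eqref{bs}. So $m_\al(\A_1\times\A_2)=0$ for all $\al\in(0,1)$.
\end{proof}

\section{Point counts and the examples}\label{sec5}

\begin{proof}[Proof of Theorem \ref{T2} (a) and (b)]
Let $F$ have polynomial count. Then $HD_F\in\Z[xy]$ by Katz' theorem, so $F$ is cohomologically Tate by Theorem \ref{T3}.

Suppose that $d_0\ge3$. Fix $\ell$, and choose a prime $p\equiv-1\bmod d$ so large that the following hold. The reduction of $F$ is a smooth closed subvariety of $\mathbb G_m^d$ over $\F_p$. The count polynomial is valid over all the fields $\F_{p^s}$. The groups $H^i_c(F_{\overline\F_p},\overline\Q_\ell)$ agree, as representations of $\mu_d$, with those in characteristic zero. The last condition holds for almost all $p$ by constructibility and base change.

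Some character $\psi$ of $\mu_d$ of order $d_0$ then has a nonzero isotypic component $V_\psi$ in one of these groups. The Frobenius endomorphism $\Phi$ of $F$ satisfies
$$\Phi(\zeta x)=\zeta^p\Phi(x)=\zeta^{-1}\Phi(x)\qquad(\zeta\in\mu_d).$$
So $\Phi^*$ interchanges $V_\psi$ and $V_{\psi^{-1}}$, which are distinct because $d_0\ge3$. On their direct sum, the involution $(1,-1)$ conjugates $\Phi^*$ to $-\Phi^*$. Hence there are two opposite Frobenius eigenvalues. They cannot both be powers of $p$, which contradicts Corollary \ref{frob}. This proves (a).

Part (b) follows from (a), Theorem \ref{T1} (b) and \cite[Corollary 1.7]{D}.
\end{proof}

From now on $q$ is odd and $\eta$ is the quadratic character of $\F_q^*$, extended by $\eta(0)=0$. Let $Q=Q_1\cdots Q_k$, where the $Q_j$ have integer coefficients and define the irreducible factors in disjoint sets of variables. Assume that $d_0=2$, and set
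$$S(Q_j)=\frac1{q-1}\sum_{x}\eta(Q_j(x)),$$
the sum being over all $\F_q$-points of the corresponding affine space.

\begin{lem}\label{count}
For $c\in\F_q^*$, the number of solutions of $cQ=1$ over $\F_q$ is
$$(q-1)^{k-1}\Big(\prod_j|M(\A_j)(\F_q)|+\eta(c)\prod_jS(Q_j)\Big).$$
\end{lem}

\begin{proof}
By orthogonality of the characters $\psi$ of $\F_q^*$, this number equals
$$\frac1{q-1}\sum_\psi\psi(c)\prod_j\ \sum_{Q_j(x)\neq0}\psi(Q_j(x)).$$
Rescaling $x$ shows that the $j$-th inner sum vanishes unless $\psi^{d_j}=1$. So only $\psi=1$ and $\psi=\eta$ contribute.
\end{proof}

\begin{ex}\label{blocks}
We use the elementary identity
\begin{equation}\label{quad}
\sum_{x\in\F_q}\eta(x(x+t))=\begin{cases}q-1&\text{if }t=0,\\-1&\text{if }t\ne0.\end{cases}
\end{equation}
For $m\ge2$, let $\K_m$ be the arrangement of $2m$ hyperplanes in $\C^{m+1}$ defined by
$$P_m=\prod_{i=1}^mx_i(x_i+t).$$
It is irreducible, because for $i\neq j$ the forms $x_i$, $x_i+t$, $x_j$, $x_j+t$ are minimally dependent. By \eqref{quad},
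$$S(P_m)=(q-1)^{m-1}+(-1)^m .$$

Let $\G$ be the generic arrangement of six hyperplanes in $\C^5$ defined by $R=x_1\cdots x_5(x_1+\dots+x_5)$. Apply \eqref{quad} first to $x_5$ and then, after eliminating $x_4$, to $x_3$. This gives
$$\sum_x\eta(R(x))=q\sum_{x_1+\dots+x_4=0}\eta(x_1x_2x_3x_4)=q^2\eta(-1)\sum_{x_1+x_2=0}\eta(x_1x_2).$$
The last sum is $\eta(-1)(q-1)$, so $S(R)=q^2$.
\end{ex}

\begin{proof}[Proof of Theorem \ref{T2} (c) and of Theorem \ref{T1} (c)]
For $n=6,7,8$ take, respectively,
$$\K_2\times\K_3,\qquad\K_2\times\G,\qquad\K_3\times\K_4 .$$
The pairs $(d_1,d_2)$ are $(4,6)$, $(4,6)$ and $(6,8)$, so $d_0=2$. A further factor $\K_2$ increases $n$ by $3$ and keeps $d_0=2$. This covers all $n\ge6$.

Let $Q$ be the product of the corresponding polynomials of Example \ref{blocks}. Complements of rational arrangements have polynomial count. By Lemma \ref{count}, in almost all characteristics the variety $cQ=1$ has $A(q)+\eta(c)C(q)$ points, where $A,C\in\Z[t]$ and $C\ne0$. If $c$ is a square, this is a polynomial in $q$. If not, each of the values $\eta(c)=\pm1$ occurs for infinitely many primes, so there is no count polynomial.

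This proves Theorem \ref{T2} (c). Taking $c=1$ and applying Theorem \ref{T2} (a), we see that these Milnor fibers are cohomologically Tate. Theorem \ref{T1} (c) follows.
\end{proof}

\begin{rk}
The arrangement $\K_2\times\G$ is Dimca's example $\A_{1,1}$. The substitution $(x_1,x_2,x_3)=(x,-x-t,y+t)$ turns $x_1x_2x_3(x_1+x_2+x_3)$ into $-x(x+t)y(y+t)$. So the Milnor fiber without polynomial count in \cite[Section 5]{D} is the case $c=-1$, and it acquires polynomial count when the sign of the defining polynomial is changed. Lemma \ref{count} also shows that the two counts agree for all $q\equiv1\bmod4$. The discrepancies for the primes $89$ and $97$ reported in \cite[Remark 5.4]{D} are therefore computational errors.
\end{rk}

\begin{rk}\label{rkU}
Every essential central arrangement $\B:\ell_1\cdots\ell_m=0$ occurs as $\A_X$ for some $\A$ with Tate Milnor fiber and $d_0=2$. To see this we use parallel connections, in the spirit of Denham and Suciu \cite{DS}. Let $\A$ be the product of $\K_2\times\K_3$ with the arrangement
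$$\prod_{i=1}^m\ell_i\,y_i\,z_i\,(\ell_i+y_i+z_i)=0,$$
where $y_i,z_i$ are new variables. Let $X$ be the edge $\ell_1=\dots=\ell_m=0$. Then $\A_X=\B$. Each of the $m$ quadruples of hyperplanes lies in a single irreducible factor, so $d_0=2$.

Substitute $y_i=\ell_iu_i$ and $z_i=\ell_iv_i$. The $i$-th term of the product becomes $\ell_i^4u_iv_i(1+u_i+v_i)$. The affine complement of $\A$ becomes the product of $M(\K_2)^m$ with the affine complements of $\B$ and of $\K_2\times\K_3$. The local system defined by $\sqrt Q$ is an external product, and it is trivial on the complement of $\B$. Each factor has Tate cohomology. Hence so does the product, whose cohomology is $H^*(\C^*)\otimes H^*(F)_{1/2}$.
\end{rk}

\end{document}
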